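\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\Vol}{\mathrm{Vol}}

\begin{document}

\title[Kirchhoff's formula and the Kneser-Poulsen conjecture]{Kirchhoff's formula and the Kneser-Poulsen conjecture in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kneser-Poulsen conjecture predicts that bringing the centers of finitely many balls closer together can only decrease the volume of their union and increase the volume of their intersection. We prove both inequalities in the hyperbolic space $\bbH^n$, $n\ge7$, for all three-dimensional configurations of centers, with no restriction on the number of balls, their radii or the topology of their union. In $\bbH^3$ itself we obtain averaged and entropic forms of the conjecture for arbitrary contractions. The proof rests on an exact formula for the change of volume, derived from the wave equation in Minkowski space.

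51M10, 51M25, 52A40 (35L05)
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Kneser-Poulsen conjecture}
A configuration $q=(q_1,\dots,q_N)$ in a metric space is a \textit{contraction} of $p=(p_1,\dots,p_N)$ if $d(q_i,q_j)\le d(p_i,p_j)$ for all $i,j$. We write $B_z(r)$ for the closed ball with center $z$ and radius $r$. The following statement goes back to Poulsen~\cite{Poulsen} and Kneser~\cite{Kneser}, who considered unions of congruent Euclidean balls. Its history is surveyed in~\cite{BLN}.

\begin{conj}\label{KP_conj}
If $q$ is a contraction of $p$ in $\bbE^n$, $\bbS^n$ or $\bbH^n$, then for all radii $r_1,\dots,r_N>0$,
\begin{align}
\Vol\Big[\bigcup_i B_{q_i}(r_i)\Big]&\le\Vol\Big[\bigcup_i B_{p_i}(r_i)\Big],\label{union_eq}\\
\Vol\Big[\bigcap_i B_{q_i}(r_i)\Big]&\ge\Vol\Big[\bigcap_i B_{p_i}(r_i)\Big].\label{intersection_eq}
\end{align}
\end{conj}

Csik\'os~\cite{Csikos98,Csikos01} proved these inequalities in all three geometries when $p$ can be moved to $q$ with all distances weakly decreasing. In the Euclidean case such a motion always exists in twice the dimension, namely
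\begin{equation}\label{leapfrog_eq}
\theta\mapsto(\cos\theta\;p_i,\ \sin\theta\;q_i),\qquad 0\le\theta\le\pi/2.
\end{equation}
Bezdek and Connelly~\cite{BezdekConnelly} showed that a motion in $\bbE^{n+2}$ is enough to compare volumes in $\bbE^n$. This settles the plane, the case $N\le n+3$, and the case of $k$-dimensional configurations of centers with $2k\le n+2$. The bound on $N$ was recently raised to $n+4$ by Wu and Peng~\cite{WuPeng} and to $n+5$ by Arman, Bondarenko, Prymak and Radchenko~\cite{ABPR}, again with the help of~(\ref{leapfrog_eq}).

Much less is known in hyperbolic space. In the hyperboloid model, formula~(\ref{leapfrog_eq}) produces vectors with two time coordinates, so it does not describe a motion in a hyperbolic space, however many extra dimensions are available. Gorbovickis~\cite{Gorbovickis} avoided continuous motions by means of central sets, and proved~(\ref{union_eq}) in $\bbS^2$ and $\bbH^2$ when the initial union has simply connected interior. Adapting his method, Csik\'os and Horv\'ath~\cite{CsikosHorvath} proved~(\ref{intersection_eq}) in $\bbH^2$. Both proofs are inductions over a tree, which is no longer available when the centers span three dimensions.

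\subsection{Main results}
We treat three-dimensional configurations by a method that uses neither motions nor central sets. A \textit{subspace} of $\bbH^n$ always means a complete totally geodesic one.

\begin{theorem}\label{main_theorem}
Let $n\ge7$, and let $q$ be a contraction of $p$ in $\bbH^n$. Assume that each of the two configurations lies in a three-dimensional subspace. Then~(\ref{union_eq}) and~(\ref{intersection_eq}) hold for any number of balls and arbitrary radii.
\end{theorem}

The proof gives more: the centers may span a subspace of large dimension, and other functions of the covering pattern are allowed. A real function $\varphi$ on the subsets of $\{1,\dots,N\}$ is \textit{supermodular} if
\begin{equation}\label{supermodular_eq}
\varphi(I\cup\{i,j\})-\varphi(I\cup\{i\})-\varphi(I\cup\{j\})+\varphi(I)\ge0
\end{equation}
for all $I$ and all distinct $i,j\notin I$. We always assume $\varphi(\emptyset)=0$ and, for fixed radii, put
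\begin{equation*}
V_\varphi(p)=\int_{\bbH^n}\varphi\big(\{i: z\in B_{p_i}(r_i)\}\big)\,dz .
\end{equation*}
We realize $\bbH^n$ as the hyperboloid $z_0^2-z_1^2-\dots-z_n^2=1$, $z_0>0$. For $m\ge1$, the coordinate $z_m$ is the hyperbolic sine of the signed distance to the hyperplane $z_m=0$.

\begin{theorem}\label{general_theorem}
Let $n\ge7$, and let $q$ be a contraction of $p$ in $\bbH^n$. Assume that for each $i$ the points $p_i$ and $q_i$ have the same coordinates $z_4,\dots,z_n$, and that the last four of these coordinates vanish. Then $V_\varphi(q)\ge V_\varphi(p)$ for all radii and every supermodular $\varphi$. In particular, (\ref{union_eq}) and~(\ref{intersection_eq}) hold.
\end{theorem}

For unions one takes $\varphi(I)=-1$ for all $I\ne\emptyset$. For intersections one takes $\varphi(I)=1$ if $I=\{1,\dots,N\}$, and $\varphi(I)=0$ otherwise. Theorem~\ref{main_theorem} follows by moving each configuration isometrically into the subspace $z_4=\dots=z_n=0$. A sufficient condition for strict inequality is given in Proposition~\ref{strict_prop}.

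These results fall short of the hyperbolic case of Conjecture~\ref{KP_conj}. In particular, we do not prove Theorem~\ref{main_theorem} for $3\le n\le6$. The obstacles are described in Subsection~\ref{general_case_sec}.

\subsection{Corollaries}
The first corollary compares the distributions of the covering multiplicity.

\begin{corollary}
Under the assumptions of Theorem~\ref{main_theorem} or Theorem~\ref{general_theorem}, let $W_k(p)$ be the set of points lying in at least $k$ of the balls $B_{p_i}(r_i)$. Then for every $m\ge1$,
\begin{equation*}
\sum_{k=1}^m\Vol[W_k(q)]\le\sum_{k=1}^m\Vol[W_k(p)].
\end{equation*}
\end{corollary}
\begin{proof}
The function $\varphi(I)=-\min(|I|,m)$ is convex in $|I|$, hence supermodular.
\end{proof}

The next two corollaries concern $\bbH^3$ itself and apply to every contraction. They are proved in Subsection~\ref{consequences_sec}. The first says that Conjecture~\ref{KP_conj} holds after averaging over the radius.

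\begin{corollary}\label{average_corollary}
Let $q$ be a contraction of $p$ in $\bbH^3$, and put $U_p(r)=\Vol[\bigcup_iB_{p_i}(r)]$. Then for every $R>0$,
\begin{equation*}
\int_0^R\big(U_p(r)-U_q(r)\big)\,\frac{(\cosh^2R-\cosh^2r)\sinh r}{\cosh^7r}\,dr\ge0.
\end{equation*}
The opposite inequality holds if unions are replaced by intersections.
\end{corollary}

The second is a hyperbolic counterpart of the entropic Kneser-Poulsen inequalities studied in Euclidean space in~\cite{AALMZ,AishwaryaLi}.

\begin{corollary}\label{entropy_corollary}
Let $q$ be a contraction of $p$ in $\bbH^3$, let $\sigma\ge4$ and $m_1,\dots,m_N>0$, and put $\rho_p(z)=\sum_im_i\cosh^{-\sigma}d(z,p_i)$. Then
\begin{equation*}
\int_{\bbH^3}\rho_q^\alpha\ge\int_{\bbH^3}\rho_p^\alpha\quad(\alpha>1),
\qquad
\int_{\bbH^3}\rho_q\log\rho_q\ge\int_{\bbH^3}\rho_p\log\rho_p .
\end{equation*}
\end{corollary}

\section{Description of the method}\label{method_sec}

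The two configurations are encoded in a single function on the product of two Minkowski spaces. The contraction hypothesis turns into a differential inequality for this function, and we integrate that inequality against a suitable positive measure. The integral identity is stated here and proved in Section~\ref{identity_sec}.

\subsection{Notation}
For $x=(x_0,\vec x)$ and $v=(v_0,\vec v)$ in $\bbR\times\bbR^3$, let
\begin{equation*}
x\cdot v=x_0v_0-\langle\vec x,\vec v\rangle,\qquad x^2=x\cdot x,\qquad
\Box=\partial_0^2-\partial_1^2-\partial_2^2-\partial_3^2 .
\end{equation*}
The symbols $\langle\,,\rangle$ and $|\ |$ are always Euclidean. Let $C=\{x: x_0\ge|\vec x|\}$ be the closed future cone. Its boundary carries the positive measure $\nu$ given by
\begin{equation*}
\int\Phi\,d\nu=\int_{\bbR^3}\Phi(|\vec x|,\vec x)\,\frac{d\vec x}{2|\vec x|}.
\end{equation*}
A \textit{test function} is a smooth function on $\bbR^4$, or on $\bbR^4\times\bbR^4$, whose support meets $C$, respectively $C\times C$, in a compact set.

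\subsection{An identity on the product of two cones}
Given $w\in C^2([0,\infty))$, put $f(s)=(sw(s))''$, and for $A,B\ge0$ define
\begin{equation}\label{kernel_eq}
k_w(A,B)=\int_{\bbS^3}\int_{\bbS^3}f\big(|\sqrt A\,\xi+\sqrt B\,\eta|^2\big)\,d\xi\,d\eta,
\end{equation}
where the unit sphere $\bbS^3\subset\bbE^4$ carries the uniform probability measure.

\begin{lemma}[Comparison identity]\label{identity_lemma}
Let $w\in C^2([0,\infty))$, let $\Phi(x,v)$ be a test function, and put $S=(\Box_x-\Box_v)\Phi$. Then
\begin{equation}\label{identity_eq}
2\pi\int_Cw(x^2)\big(\Phi(0,x)-\Phi(x,0)\big)\,dx=I_1+I_2+I_3,
\end{equation}
where
\begin{align*}
I_1&=\int_C\int w(x^2)\,S(x,v)\,d\nu(v)\,dx,\\
I_2&=\int_C\int w(v^2)\,S(x,v)\,d\nu(x)\,dv,\\
I_3&=\int_C\int_Ck_w(x^2,v^2)\,S(x,v)\,dx\,dv.
\end{align*}
\end{lemma}

For $S=0$ this is a Lorentzian relative of \'Asgeirsson's mean value theorem for the ultrahyperbolic equation~\cite{Asgeirsson,Hormander}. What matters here is that all three weights are nonnegative as soon as $w\ge0$ and $sw(s)$ is convex.

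\subsection{Contractions give subsolutions}
\begin{definition}
A smooth function $F\colon\bbR^N\to\bbR$ is \textit{admissible} if $\partial_i\partial_jF\ge0$ for all $i\ne j$, and there is $T\in\bbR$ such that $F(u)=0$ whenever $\min_iu_i\ge T$.
\end{definition}

Translates of admissible functions are admissible. The following proposition is modeled on the Gaussian comparison inequalities of Slepian~\cite{Slepian} and Kahane~\cite{Kahane}, and it uses the sign of the mixed derivatives in the same way.

\begin{proposition}\label{comparison_prop}
Let $a_1,\dots,a_N$ and $b_1,\dots,b_N$ be interior points of $C$ such that
\begin{equation*}
\Delta_{ij}=a_i\cdot a_j-b_i\cdot b_j\ge0\quad\text{and}\quad\Delta_{ii}=0\qquad\text{for all }i,j.
\end{equation*}
Let $F$ be admissible. Let $w$ be either a nonnegative $C^2$ function on $[0,\infty)$ with $(sw)''\ge0$, or the function $w(s)=(s-c)_+$ with $c>0$. Then
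\begin{equation}\label{comparison_eq}
\int_Cw(x^2)F(x\cdot b_1,\dots,x\cdot b_N)\,dx\ge\int_Cw(x^2)F(x\cdot a_1,\dots,x\cdot a_N)\,dx.
\end{equation}
\end{proposition}
\begin{proof}
Put $u_i=x\cdot a_i+v\cdot b_i$ and $\Phi(x,v)=F(u_1,\dots,u_N)$. Since $a_i$ and $b_i$ are interior points of $C$, there is $\delta>0$ such that $u_i\ge\delta(x_0+v_0)$ on $C\times C$ for all $i$. Hence $\Phi$ is a test function. The chain rule gives
\begin{equation}\label{source_eq}
S=(\Box_x-\Box_v)\Phi=\sum_{i\ne j}\Delta_{ij}\,\partial_i\partial_jF(u)\ge0.
\end{equation}
For $w$ of the first kind we have $k_w\ge0$, so $I_1,I_2,I_3\ge0$. By Lemma~\ref{identity_lemma},
\begin{equation}\label{lower_bound_eq}
2\pi\int_Cw(x^2)\big(\Phi(0,x)-\Phi(x,0)\big)\,dx\ge I_1\ge0,
\end{equation}
which implies~(\ref{comparison_eq}). The function $(s-c)_+$ is a uniform limit of smooth, nonnegative, nondecreasing, convex functions $w$. These satisfy $(sw)''=sw''+2w'\ge0$ for $s\ge0$. As $\Phi$ is a test function, (\ref{lower_bound_eq}) passes to the limit.
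\end{proof}

\subsection{Four extra coordinates}
Let $n\ge7$. Write a point of $\bbH^n$ as
\begin{equation*}
z=(x,y,\zeta)\in\bbR^4\times\bbR^{n-7}\times\bbR^4,\qquad x^2=1+|y|^2+|\zeta|^2,\quad x_0>0.
\end{equation*}
For $n=7$, the variable $y$ and the integrals over it are omitted. As in the Euclidean argument of~\cite{BezdekConnelly}, we integrate out the coordinates that the centers do not use.

\begin{lemma}\label{projection_lemma}
For every bounded, compactly supported Borel function on $\bbH^n$ of the form $G(x,y)$,
\begin{equation*}
\int_{\bbH^n}G\,dz=2\pi^2\int_{\bbR^{n-7}}\int_C\big(x^2-1-|y|^2\big)_+\,G(x,y)\,dx\,dy.
\end{equation*}
\end{lemma}
\begin{proof}
The hyperbolic volume element is $d\vec x\,dy\,d\zeta/x_0$. Under the map $\zeta\mapsto s=|\zeta|^2$, Lebesgue measure on $\bbR^4$ becomes $\pi^2s\,ds$ on $[0,\infty)$. For fixed $\vec x$ and $y$ we have $s=x^2-1-|y|^2$, so $ds=2x_0\,dx_0$.
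\end{proof}

\begin{proof}[Proof of Theorem~\ref{general_theorem}]
By assumption, $p_i=(a_i,y_i,0)$ and $q_i=(b_i,y_i,0)$ with the same $y_i$. The points $a_i$ and $b_i$ are interior to $C$, because $a_i^2=b_i^2=1+|y_i|^2$. Also
\begin{equation*}
\Delta_{ij}=a_i\cdot a_j-b_i\cdot b_j=\cosh d(p_i,p_j)-\cosh d(q_i,q_j)\ge0,
\end{equation*}
with equality for $i=j$. For $z=(x,y,\zeta)\in\bbH^n$ we have
\begin{equation*}
\cosh d(z,p_i)=x\cdot a_i-\langle y,y_i\rangle,\qquad
\cosh d(z,q_i)=x\cdot b_i-\langle y,y_i\rangle .
\end{equation*}
Let $F$ be admissible. For fixed $y$, apply Proposition~\ref{comparison_prop} to the function $u\mapsto F\big((u_i-\langle y,y_i\rangle)_i\big)$ and the weight $w(s)=(s-1-|y|^2)_+$. Integrating over $y$ and using Lemma~\ref{projection_lemma}, we get
\begin{equation}\label{smooth_eq}
\int_{\bbH^n}F\big((\cosh d(z,q_i))_i\big)\,dz\ge\int_{\bbH^n}F\big((\cosh d(z,p_i))_i\big)\,dz.
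\end{equation}

It remains to choose $F$. Consider the multilinear extension of $\varphi$,
\begin{equation*}
\widehat\varphi(\xi)=\sum_I\varphi(I)\prod_{i\in I}\xi_i\prod_{i\notin I}(1-\xi_i).
\end{equation*}
For $i\ne j$ and $\xi\in[0,1]^N$, the derivative $\partial_i\partial_j\widehat\varphi(\xi)$ is a convex combination of the left-hand sides of~(\ref{supermodular_eq}), so it is nonnegative. Fix a smooth nonincreasing function $h$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. For $0<\varepsilon\le1$, put
\begin{equation}\label{cutoff_eq}
h_i(t)=h\Big(\frac{t-\cosh r_i}{\varepsilon}\Big),\qquad
F_\varepsilon(u)=\widehat\varphi\big(h_1(u_1),\dots,h_N(u_N)\big).
\end{equation}
Then $\partial_i\partial_jF_\varepsilon=h_i'\,h_j'\,\partial_i\partial_j\widehat\varphi\ge0$ for $i\ne j$. Since $\widehat\varphi(0)=\varphi(\emptyset)=0$, the function $F_\varepsilon$ is admissible. The corresponding integrands in~(\ref{smooth_eq}) are uniformly bounded and are supported in a fixed compact set. As $\varepsilon\to0$, they converge pointwise to the integrands of $V_\varphi(q)$ and $V_\varphi(p)$. Dominated convergence completes the proof.
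\end{proof}

\subsection{The general case of the conjecture}\label{general_case_sec}
The two dimensional restrictions in Theorem~\ref{main_theorem} have different origins.

For three-dimensional configurations in $\bbH^n$, $n\ge4$, integrating out all the unused coordinates gives a multiple of the weight $w(s)=(s-1)_+^{(n-5)/2}$. The function $sw(s)$ is convex exactly when $n\ge7$, so for smaller $n$ our reason for the positivity of $I_3$ disappears.

For $k$-dimensional configurations, the measure $\nu$ has to be replaced by the retarded fundamental solution of the wave equation in $k$ space dimensions. For $k\ge4$ this distribution is not a positive measure. In both situations the argument would need more information about $S$ than its sign.

\section{The wave operator on the future cone}\label{identity_sec}

For a function $g(s)$ of one variable, put
\begin{equation*}
Dg=4(sg)''=4sg''+8g'.
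\end{equation*}
This operator is the radial part of both the wave operator and the Euclidean Laplacian $\nabla^2$ in four variables:
\begin{equation}\label{radial_eq}
\Box\big[g(x^2)\big]=(Dg)(x^2),\qquad\nabla^2\big[g(|X|^2)\big]=(Dg)(|X|^2).
\end{equation}
This coincidence is the reason why a Euclidean average appears in~(\ref{kernel_eq}).

\subsection{Two integration formulas}
Part~(i) of the next lemma is the classical formula of Kirchhoff. We include its proof in order to fix the constants.

\begin{lemma}\label{cone_lemma}
Let $\Phi$ be a test function on $\bbR^4$ and let $g$ be a polynomial. Then

(i) $\displaystyle\int\Box\Phi\,d\nu=2\pi\,\Phi(0)$;

(ii) $\displaystyle\int_Cg(x^2)\,\Box\Phi\,dx=\int_C(Dg)(x^2)\,\Phi\,dx+4g(0)\int\Phi\,d\nu$.
\end{lemma}
\begin{proof}
Let $U(t,r)$ be $r$ times the mean of $\Phi(t,r\omega)$ over $\omega\in\bbS^2$. The function $U$ is smooth, $U(t,0)=0$ and $U_r(0,0)=\Phi(0)$. The same operation applied to $\Box\Phi$ gives $U_{tt}-U_{rr}$. In polar coordinates,
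\begin{equation}\label{polar_eq}
\int\Phi\,d\nu=2\pi\int_0^\infty U(r,r)\,dr.
\end{equation}
Since $(U_{tt}-U_{rr})(r,r)=\frac{d}{dr}\big[(U_t-U_r)(r,r)\big]$, formula~(\ref{polar_eq}) applied to $\Box\Phi$ yields
\begin{equation*}
\int\Box\Phi\,d\nu=2\pi(U_r-U_t)(0,0)=2\pi\,\Phi(0).
\end{equation*}
This proves (i).

For (ii), put $G(t,r)=r\,g(t^2-r^2)$. By~(\ref{radial_eq}), we have $G_{tt}-G_{rr}=r\,(Dg)(t^2-r^2)$. Hence the difference of the two integrals over $C$ equals
\begin{equation*}
4\pi\iint_{0<r<t}\Big[\partial_t(GU_t-UG_t)-\partial_r(GU_r-UG_r)\Big]\,dr\,dt.
\end{equation*}
The side $r=0$ contributes nothing, because $G$ and $U$ vanish there. On the side $t=r$ we have $G(r,r)=g(0)\,r$. Writing $\chi(r)=U(r,r)$, we find that the difference is
\begin{equation*}
-4\pi g(0)\int_0^\infty\big(r\chi'(r)-\chi(r)\big)\,dr=8\pi g(0)\int_0^\infty\chi(r)\,dr.
\end{equation*}
By~(\ref{polar_eq}), this equals $4g(0)\int\Phi\,d\nu$.
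\end{proof}

\subsection{The kernel}
We write $D_A$ and $D_B$ for the operator $D$ acting in the variables $A$ and $B$.

\begin{lemma}\label{kernel_lemma}
If $w$ is a polynomial, then $k_w$ is a symmetric polynomial in $A$ and $B$, and
\begin{equation*}
D_Ak_w=D_Bk_w,\qquad 4k_w(A,0)=(Dw)(A).
\end{equation*}
\end{lemma}
\begin{proof}
The argument of $f$ in~(\ref{kernel_eq}) is $A+B+2\sqrt{AB}\,\langle\xi,\eta\rangle$, and the odd moments of $\langle\xi,\eta\rangle$ vanish. Thus $k_w$ is a symmetric polynomial, and $4k_w(A,0)=4f(A)=(Dw)(A)$. For $X,Y\in\bbE^4$ we have
\begin{equation*}
k_w(|X|^2,|Y|^2)=\int_{O(4)}f\big(|X+RY|^2\big)\,dR,
\end{equation*}
where $dR$ is the Haar probability measure. For each $R$, the Laplacians of the integrand in $X$ and in $Y$ coincide. The equality $D_Ak_w=D_Bk_w$ now follows from~(\ref{radial_eq}).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{identity_lemma}]
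For a fixed test function $\Phi$, both sides of~(\ref{identity_eq}) depend only on the restriction of $w$ to a bounded interval, and they are continuous in the $C^2$ norm on that interval. We may therefore assume that $w$ is a polynomial. Put
\begin{gather*}
J_1=\int_C\int(Dw)(x^2)\,\Phi\,d\nu(v)\,dx,\qquad
J_2=\int_C\int(Dw)(v^2)\,\Phi\,d\nu(x)\,dv,\\
J_0=4w(0)\iint\Phi\,d\nu(x)\,d\nu(v).
\end{gather*}
All integrands have compact support in $C\times C$, so the order of integration is immaterial.

In $I_1$, apply part~(ii) of Lemma~\ref{cone_lemma} to the term $\Box_x\Phi$ and part~(i) to the term $\Box_v\Phi$. This gives
\begin{equation*}
I_1=J_1+J_0-2\pi\int_Cw(x^2)\,\Phi(x,0)\,dx.
\end{equation*}
Exchanging the roles of the two parts, we obtain
\begin{equation*}
I_2=2\pi\int_Cw(v^2)\,\Phi(0,v)\,dv-J_2-J_0.
\end{equation*}
In $I_3$, apply part~(ii) to both terms:
\begin{align*}
I_3={}&\int_C\int_C(D_Ak_w-D_Bk_w)(x^2,v^2)\,\Phi\,dx\,dv\\
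&+4\int_C\int k_w(0,v^2)\,\Phi\,d\nu(x)\,dv-4\int_C\int k_w(x^2,0)\,\Phi\,d\nu(v)\,dx.
\end{align*}
By Lemma~\ref{kernel_lemma}, this equals $J_2-J_1$. The sum of the three expressions is~(\ref{identity_eq}).
\end{proof}

\section{Further consequences}

\subsection{Inequalities in $\bbH^3$}\label{consequences_sec}
An interior point of $C$ has the form $x=\lambda z$ with $\lambda>0$ and $z\in\bbH^3$. In these coordinates, $x^2=\lambda^2$ and $dx=\lambda^3\,d\lambda\,dz$. For $p_i\in\bbH^3$ we also have $x\cdot p_i=\lambda\cosh d(z,p_i)$.

\begin{proof}[Proof of Corollary~\ref{average_corollary}]
Regard $\bbH^3$ as the subspace $\zeta=0$ of $\bbH^7$. By Lemma~\ref{projection_lemma}, the union of the seven-dimensional balls of radius $R$ centered at the points $p_i$ has volume
\begin{equation*}
2\pi^2\int_1^{\cosh R}(\lambda^2-1)\,\lambda^3\,U_p(r)\,d\lambda,\qquad\text{where }\cosh r=\frac{\cosh R}{\lambda}.
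\end{equation*}
With $r$ as the variable of integration, this becomes
\begin{equation*}
2\pi^2\cosh^4R\int_0^RU_p(r)\,\frac{(\cosh^2R-\cosh^2r)\sinh r}{\cosh^7r}\,dr.
\end{equation*}
The same computation applies to $q$ and to intersections, so Theorem~\ref{main_theorem} gives the result.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{entropy_corollary}]
Fix $\alpha>1$ and put $\gamma=(\alpha\sigma-4)/2>0$. For $\delta>0$, the weight $w(s)=(s+\delta)^\gamma$ satisfies
\begin{equation*}
(sw)''=\gamma(s+\delta)^{\gamma-2}\big((\gamma+1)s+2\delta\big)\ge0.
\end{equation*}
Letting $\delta\to0$, we see that~(\ref{comparison_eq}) holds with $w(s)=s^\gamma$, $a_i=p_i$ and $b_i=q_i$, for every admissible $F$.

Let $g_l$ be a smooth nonincreasing function on $\bbR$ equal to $(t+1/l)^{-\sigma}$ for $t\ge0$. Let $\psi_l$ be smooth, nondecreasing, convex functions that vanish on $(-\infty,1]$ and increase to $(t-1)_+$ as $l\to\infty$. The functions $F(u)=\psi_l\big(\sum_im_ig_l(u_i)\big)$ are admissible. By monotone convergence, the right-hand side of~(\ref{comparison_eq}) tends to
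\begin{equation*}
\int_{\bbH^3}\int_0^\infty\lambda^{\alpha\sigma-1}\big(\lambda^{-\sigma}\rho_p(z)-1\big)_+\,d\lambda\,dz
=\frac1{\sigma\alpha(\alpha-1)}\int_{\bbH^3}\rho_p^\alpha,
\end{equation*}
and the left-hand side tends to the same expression for $q$. This proves the first inequality.

Since $\sigma>2$, the functions $\rho_p$ and $\rho_p\log\rho_p$ are integrable, and the same is true for $q$. Moreover, $\int\rho_p=\int\rho_q$. Subtract this equality from the first inequality, divide by $\alpha-1$, and let $\alpha\downarrow1$. Dominated convergence applies because $\rho_p$ and $\rho_q$ are bounded, and it gives the second inequality.
\end{proof}

\subsection{Strict inequalities}
\begin{proposition}\label{strict_prop}
In the setting of Theorem~\ref{general_theorem}, suppose that $d(q_i,q_j)<d(p_i,p_j)$ for some $i,j$, and that the spheres $\partial B_{p_i}(r_i)$ and $\partial B_{p_j}(r_j)$ meet transversally at a point $z^*$. If $z^*$ lies outside all the other balls $B_{p_m}(r_m)$, then~(\ref{union_eq}) is strict. If it lies in the interior of all of them, then~(\ref{intersection_eq}) is strict.
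\end{proposition}
\begin{proof}
The two spheres meet in a manifold of dimension $n-2$, while the subspace $\zeta=0$ has dimension $n-4$. After moving $z^*=(x^*,y^*,\zeta^*)$ slightly along this manifold, we may assume that $\zeta^*\ne0$. Put
\begin{equation*}
u_m=x\cdot a_m+v\cdot b_m-\langle y,y_m\rangle,
\end{equation*}
and let $F_\varepsilon$ be given by~(\ref{cutoff_eq}) for the union or for the intersection, respectively. There are bounded neighborhoods $O$ of $(x^*,y^*)$ and $O'$ of $v=0$ such that the following holds on $O\times O'$ for all small $\varepsilon$. First, $x\in C$, and $x^2-1-|y|^2$ is bounded below by a positive constant. Second, for all $m\ne i,j$ we have $h_m(u_m)=0$ in the case of the union and $h_m(u_m)=1$ in the case of the intersection. In both cases $\partial_i\partial_jF_\varepsilon(u)=h_i'(u_i)\,h_j'(u_j)$ there.

By~(\ref{source_eq}) and~(\ref{lower_bound_eq}), the difference of the two sides of~(\ref{smooth_eq}) is at least
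\begin{equation*}
c\,\Delta_{ij}\int_{O'}\int_Oh_i'(u_i)\,h_j'(u_j)\,dx\,dy\,d\nu(v),
\end{equation*}
where $c>0$ does not depend on $\varepsilon$. The vectors $p_i$ and $p_j$ are linearly independent, so $u_i$ and $u_j$ can be included in a system of affine coordinates for $(x,y)$. The product $h_i'(u_i)\,h_j'(u_j)$ is a probability density in $(u_i,u_j)$ that concentrates at $(\cosh r_i,\cosh r_j)$, which is the value of $(u_i,u_j)$ at $(x^*,y^*)$ for $v=0$. Hence, after shrinking $O'$, the inner integral has a positive lower bound that is uniform for $v\in O'$ and small $\varepsilon$. Since $\Delta_{ij}>0$ and $\nu(O')>0$, the difference remains positive in the limit $\varepsilon\to0$.
\end{proof}

\end{document}
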